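\documentclass{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[top=0.75in, bottom=0.75in, left=1.0in, right=1.0in]{geometry}

\begin{document}

\title{Optimal decomposition of the generalized $n$-mode squeezing operator
into free-space propagations and $3n$ cylindrical lenses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every generalized $n$-mode squeezing operator, that is, every
Gaussian unitary without displacement, equals up to a phase a product of
forward isotropic free-space propagations and at most $3n$ thin cylindrical
lenses. No squeezer is needed, no operator is excepted, and the total length
may be any sufficiently large number. We also prove that $3n$ cannot be
lowered. For $n=1$ this is the three-lens theorem of Sudarshan, Mukunda and
Simon. For $n=2$ it shows that six cylindrical lenses are necessary and
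sufficient for general first-order optical systems, where the best count
known to us was nine.
\end{abstract}

\section{Introduction}

Squeezers, beam splitters and their products are the basic operations of
continuous-variable quantum information \cite{Weedbrook}. Each of them acts
on the quadratures by a real symplectic matrix \cite{Moshinsky,Arvind}. The
same matrices describe paraxial optical systems, with one mode for each
transverse coordinate \cite{SimonWolf}. A factorization of such an operator
can therefore be read as the design of an optical device.

Gao, Wang, Fan and Tang \cite{Gao} took this view of the generalized two-mode
squeezing operator $F_{2}$. With $Q_{\pm }=(Q_{1}\pm Q_{2})/\sqrt{2}$,
$P_{\pm }=(P_{1}\pm P_{2})/\sqrt{2}$ and $AD-BC=1$, it is defined by
\begin{align}
F_{2}Q_{+}F_{2}^{-1}& =AQ_{+}+CP_{+}, & F_{2}P_{+}F_{2}^{-1}& =BQ_{+}+DP_{+},
\notag \\
F_{2}Q_{-}F_{2}^{-1}& =DQ_{-}-BP_{-}, & F_{2}P_{-}F_{2}^{-1}& =-CQ_{-}+AP_{-}.
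\label{F2}
\end{align}
They factored it as
\begin{equation}
F_{2}=\exp \left[ \frac{iC}{2A}P_{+}^{2}-\frac{iB}{2D}P_{-}^{2}\right]
\,\hat{S}\,\exp \left[ \frac{iC}{2D}Q_{-}^{2}-\frac{iB}{2A}Q_{+}^{2}\right] ,
\label{gao}
\end{equation}
where $\hat{S}$ is a product of single-mode and two-mode squeezers, and they
interpreted the outer factors as a propagation and a thin lens. This covers
three of the ten parameters of $Sp(4,\mathbb{R})$ and is undefined at $AD=0$.
It also leaves $\hat{S}$ to be built. Finally, its first factor is not a
stretch of empty space in general, because the two distances $-C/A$ and $B/D$
may be unequal or negative.

Decompositions into actual lenses and actual empty space have a longer
history. Sudarshan, Mukunda and Simon \cite{SMS} showed that three lenses
suffice for any axially symmetric system, and that any anisotropic system can
be made from finitely many lenses. Bastiaans and Alieva \cite{BA} gave a
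synthesis of all $4\times 4$ ray matrices with lenses at fixed positions. The
smallest count known to us is that of Yasir \cite{Yasir}, who realized every
element of $Sp(4,\mathbb{R})$ with nine cylindrical lenses in five planes.
For general $n$, a symplectic matrix is a product of at most $2n+1$
transvections \cite{Dieudonne}, and of at most five unit triangular block
matrices \cite{Jin}. Those factors are not restricted to lenses and forward
isotropic propagation.

How many cylindrical lenses does the most general operator need? Let
$Q=(Q_{1},\ldots ,Q_{n})^{T}$ and $P=(P_{1},\ldots ,P_{n})^{T}$, with
$[Q_{j},P_{k}]=i\delta _{jk}$. By a generalized $n$-mode squeezing operator
we mean any unitary $F_{n}$ such that
\begin{equation}
F_{n}^{-1}\binom{Q}{P}F_{n}=M\binom{Q}{P},\qquad M=
\begin{pmatrix}
M_{11} & M_{12} \\
M_{21} & M_{22}
\end{pmatrix}
\in Sp(2n,\mathbb{R}).  \label{Fn}
\end{equation}
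A cylindrical lens is an operator $e^{-i\kappa (u\cdot Q)^{2}/2}$ with
$\kappa \in \mathbb{R}$, $u\in \mathbb{R}^{n}$. Free-space propagation is
$e^{-idP^{2}/2}$ with $d\geq 0$, where $P^{2}=P\cdot P$. The answer is as
follows.

\medskip \noindent \textbf{Theorem.} \emph{For every $F_{n}$ there is a
number $\Lambda _{\ast }$ such that, for each $\Lambda \geq \Lambda _{\ast }$,
\begin{equation}
F_{n}=e^{i\theta }\,e^{-id_{k}P^{2}/2}\,e^{-i\kappa _{k}(u_{k}\cdot
Q)^{2}/2}\cdots e^{-id_{1}P^{2}/2}\,e^{-i\kappa _{1}(u_{1}\cdot
Q)^{2}/2}\,e^{-id_{0}P^{2}/2}  \label{main}
\end{equation}
holds with $k\leq 3n$, real $\theta $, all $d_{j}\geq 0$ and
$\sum_{j}d_{j}=\Lambda $. For $F_{n}=e^{+idP^{2}/2}$, $d>0$, every product of
this form, whatever its length, has $k\geq 3n$.}\medskip

The count cannot be read off from the number of parameters. The product
(\ref{main}) has $k(n+1)+1$ of them and the group has $n(2n+1)$, which only
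forces $k\geq 2n-1$. Our lens positions depend on the operator, so we make no
claim about devices whose lens planes are fixed in advance.

In Sec.~2 we pass from operators to rays and write down the $n$-mode form of
Eq.~(\ref{gao}). In Sec.~3 we realize its three factors together, with a
cluster of $2n$ lenses followed by a relay of $n$ lenses. In Sec.~4 we prove
the lower bound and return to $F_{2}$.

\section{Ray transformation caused by $F_{n}$}

Under Eq.~(\ref{Fn}) products of operators correspond to products of matrices
in the same order, and $M$ fixes $F_{n}$ up to a phase \cite{Arvind}. It is
therefore enough to factor $M$. For symmetric $R$, $Z$ and invertible $G$, put
\begin{equation*}
U(R)=
\begin{pmatrix}
I & R \\
0 & I
\end{pmatrix}
,\qquad S(G)=
\begin{pmatrix}
G & 0 \\
0 & G^{-T}
\end{pmatrix}
,\qquad L(Z)=
\begin{pmatrix}
I & 0 \\
-Z & I
\end{pmatrix}
,
\end{equation*}
and write $U(d)$ for $U(dI)$. These are the matrices of $e^{-iP^{T}RP/2}$, of
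the squeezer $\psi (q)\mapsto |\det G|^{-1/2}\psi (G^{-1}q)$, and of
$e^{-iQ^{T}ZQ/2}$. They obey
\begin{equation}
L(Z)L(Z^{\prime })=L(Z+Z^{\prime }),\qquad L(Z)S(G)=S(G)L(G^{T}ZG).
\label{comm}
\end{equation}

When $M_{22}$ is invertible we have the standard block factorization
\begin{equation}
M=U(R)S(G)L(Z),\qquad R=M_{12}M_{22}^{-1},\quad G=M_{22}^{-T},\quad
Z=-M_{22}^{-1}M_{21}.  \label{chart}
\end{equation}
We call $(R,G,Z)$ the \emph{coordinates} of $M$. They determine $M$, and they
are continuous on the open set $\det M_{22}\neq 0$. For $F_{2}$ the modes
$+$ and $-$ decouple, with matrices
\begin{equation}
M_{+}=
\begin{pmatrix}
D & -C \\
-B & A
\end{pmatrix}
,\qquad M_{-}=
\begin{pmatrix}
A & B \\
C & D
\end{pmatrix}
.  \label{Mpm}
\end{equation}
Then $R=\mathrm{diag}(-C/A,B/D)$ and $Z=\mathrm{diag}(B/A,-C/D)$, so
Eq.~(\ref{chart}) reproduces Eq.~(\ref{gao}).

A singular $M_{22}$ can be removed by propagation alone. The lower right
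block of $MU(-\sigma )$ is $M_{22}-\sigma M_{21}$. Since $M_{21}M_{22}^{T}$
is symmetric and $(M_{21}\ M_{22})$ has rank $n$,
\begin{equation*}
(M_{22}-iM_{21})(M_{22}-iM_{21})^{\dagger
}=M_{22}M_{22}^{T}+M_{21}M_{21}^{T}>0.
\end{equation*}
So the polynomial $\det (M_{22}-\sigma M_{21})$ is not identically zero, and
every $M$ can be written as
\begin{equation}
M=U(R_{0})S(G_{0})L(Z_{0})U(\sigma )\qquad \text{for some }\sigma \geq 0.
\label{shift}
\end{equation}

We call the arrangement in Eq.~(\ref{main}) a \emph{train} of length
$\Lambda $. Its $j$-th lens has matrix $L(\kappa _{j}u_{j}u_{j}^{T})$ and
stands at $t_{j}=d_{0}+\cdots +d_{j-1}$. Lenses in the same plane are counted
separately. A ray entering with position $q$ and slope $p$ follows the broken
line
\begin{equation}
q(t)=q+tp-\sum_{j}(t-t_{j})_{+}\,f_{j}u_{j},\qquad f_{j}=\kappa
_{j}\,u_{j}\cdot q(t_{j}),  \label{ray}
\end{equation}
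where $x_{+}=\max (x,0)$. These equations determine $f_{1},f_{2},\ldots $ in
turn as linear functions of $(q,p)$. The matrix of the train sends $(q,p)$ to
$(q(\Lambda ),\,p-\sum_{j}f_{j}u_{j})$.

Trains can be stretched. Multiplying all distances by $c>0$ and dividing all
$\kappa _{j}$ by $c$ conjugates the matrix by $S(\sqrt{c}\,I)$, so the
coordinates change as
\begin{equation}
(R,G,Z)\longmapsto (cR,\,G,\,Z/c).  \label{scale}
\end{equation}
Thus a target has small $R$ when measured in units of a long train.

\section{Decomposition of $F_{n}$ into $3n$ cylindrical lenses}

We prepare three facts, (I)--(III), and then combine them. The norm
$\Vert \cdot \Vert $ is the operator norm.

We begin with $n$ lenses that supply a small $R$ and a negative definite $G$.
Given a positive definite $Y$ and a symmetric $R$, put
\begin{equation*}
T=(I+Y)^{-1},\qquad W=(I-R)^{-1},
\end{equation*}
and assume that
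\begin{equation}
\Vert R\Vert <1-\Vert T\Vert .  \label{domain}
\end{equation}
Let $e_{1},\ldots ,e_{n}$ be orthonormal eigenvectors of $T$ with eigenvalues
$0<t_{1}\leq \cdots \leq t_{n}<1$, and let $V_{j}$ be the span of
$e_{1},\ldots ,e_{j}$, with $V_{0}=\{0\}$. By (\ref{domain}), each
$N_{j}=I-t_{j}W$ is positive definite. Hence there is a unique
$u_{j}\in e_{j}+V_{j-1}$ with $v^{T}N_{j}u_{j}=0$ for all $v\in V_{j-1}$. The
$u_{j}$ form a basis, and
\begin{equation}
u_{j}^{T}\left[ I-\max (t_{i},t_{j})W\right] u_{i}=0\qquad (i\neq j).
\label{orth}
\end{equation}
The \emph{relay} is the train of length $1$ whose $j$-th lens stands at
$t_{j}$, has direction $u_{j}$, and has
$\kappa _{j}=1/(t_{j}u_{j}^{T}N_{j}u_{j})$.

To trace rays through it, take any $f\in \mathbb{R}^{n}$ and set
\begin{equation*}
y=\sum_{i}t_{i}f_{i}u_{i},\qquad p=\sum_{i}f_{i}u_{i}-Wy,\qquad
q(t)=tp-\sum_{i}(t-t_{i})_{+}f_{i}u_{i}.
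\end{equation*}
Using $t_{j}-(t_{j}-t_{i})_{+}=\min (t_{i},t_{j})$ and Eq.~(\ref{orth}), we
find
\begin{equation*}
u_{j}\cdot q(t_{j})=\sum_{i}f_{i}\min (t_{i},t_{j})\,u_{j}^{T}\left[ I-\max
(t_{i},t_{j})W\right] u_{i}=f_{j}/\kappa _{j}.
\end{equation*}
So $q(t)$ solves Eq.~(\ref{ray}) with $q(0)=0$. Its exit slope is $-Wy$, and
its exit position is $(I-W)y=R(-Wy)$. As $f$ varies, the exit slope takes all
values in $\mathbb{R}^{n}$. The matrix of the relay therefore has invertible
$M_{22}$ and satisfies $M_{12}=RM_{22}$. When $R=0$ we have $u_{j}=e_{j}$,
and the entrance slope $(1-t_{j})e_{j}$ gives the exit slope $-t_{j}e_{j}$.
In that case $M_{22}=-T(I-T)^{-1}=-Y^{-1}$.

The matrix of the relay does not depend on the choice of eigenvectors.
Suppose that $t_{a}=\cdots =t_{b}=t$ is a maximal run of equal eigenvalues,
and put $N=I-tW$. The spaces $V_{a-1}$ and $V_{b}$ are determined by $T$. The
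vectors $u_{a},\ldots ,u_{b}$ are an $N$-orthogonal basis of the
$N$-orthogonal complement of $V_{a-1}$ in $V_{b}$. If $\Pi $ is the
$N$-orthogonal projector onto this complement, the lenses in the plane $t$
add up to
\begin{equation*}
\sum_{j=a}^{b}\kappa _{j}u_{j}u_{j}^{T}=t^{-1}\Pi N^{-1},
\end{equation*}
which involves no choice.

It follows that the matrix is continuous in $(R,Y)$, even at repeated
eigenvalues. Indeed, it is a continuous function of $R$, the $t_{j}$ and the
$e_{j}$. If $(R,Y)$ runs through a convergent sequence, every subsequence has
a further subsequence along which the $e_{j}$ converge to an ordered
eigenbasis of the limit, and all such bases give the same matrix. We have
proved:

\medskip \noindent \textbf{(I)} \emph{On the open set (\ref{domain}) there is
a train of $n$ lenses and length $1$ whose matrix
\begin{equation}
\mathcal{R}(R,Y)=U(R)\,S(G_{1})\,L(Z_{1})  \label{relay}
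\end{equation}
is continuous in $(R,Y)$, and $G_{1}=-Y$ when $R=0$.}\medskip

Next we consider pairs of closely spaced lenses. For a unit vector $a$ and a
number $\lambda \neq 0,1$, let
\begin{equation*}
H=H(a,\lambda )=I+(\lambda -1)aa^{T}.
\end{equation*}
This is a dilation along $a$, and a reflection if $\lambda =-1$. Both $I-H$
and $I-H^{-1}$ are multiples of $aa^{T}$, and multiplication gives the
familiar two-lens telescope
\begin{equation*}
L\left( \frac{I-H^{-1}}{\varepsilon }\right) U(\varepsilon )\,L\left(
\frac{I-H}{\varepsilon }\right) =
\begin{pmatrix}
H & \varepsilon I \\
0 & H^{-1}
\end{pmatrix}
=U(\varepsilon H)S(H).
\end{equation*}
Now take any $w\in \mathbb{R}^{n}$ and alter the first lens slightly,
replacing $\varepsilon ^{-1}(1-\lambda )aa^{T}$ by
$\varepsilon ^{-1}(1-\lambda )\tilde{a}\tilde{a}^{T}$ with
$\tilde{a}=a+\varepsilon w/(1-\lambda )$. The lens is still cylindrical, and
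by Eq.~(\ref{comm}) the matrix of the pair becomes exactly
\begin{equation}
U(\varepsilon H)\,S(H)\,L\left( aw^{T}+wa^{T}+\frac{\varepsilon }{1-\lambda }
ww^{T}\right) .  \label{pair}
\end{equation}
The individual lens powers diverge as $\varepsilon \rightarrow 0$, but the
matrix (\ref{pair}) is continuous at $\varepsilon =0$. Thus the pair provides
a dilation together with an arbitrary lens of the form $aw^{T}+wa^{T}$.

Place $n$ such pairs one after another. Fix the numbers $\lambda _{j}$, let
$\mathbf{a}=(a_{1},\ldots ,a_{n})$ be linearly independent unit vectors, and
write
\begin{equation*}
H_{j}=H(a_{j},\lambda _{j}),\qquad K_{j}=H_{j-1}\cdots H_{1}\quad
(K_{1}=I),\qquad H_{\mathbf{a}}=H_{n}\cdots H_{1}.
\end{equation*}
The vectors $b_{j}=K_{j}^{T}a_{j}$ lie in
$a_{j}+\mathrm{span}(a_{1},\ldots ,a_{j-1})$, so they form a basis. Let
$b_{j}^{\ast }$ be the dual basis, so that $\sum_{j}b_{j}b_{j}^{\ast T}=I$.
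Given a symmetric $Z$, choose $w_{j}=\frac{1}{2}K_{j}^{-T}Zb_{j}^{\ast }$. By
Eq.~(\ref{comm}), the product of the $n$ matrices (\ref{pair}) at
$\varepsilon =0$ is
\begin{equation*}
S(H_{\mathbf{a}})\,L\Big(\sum_{j}K_{j}^{T}(a_{j}w_{j}^{T}+w_{j}a_{j}^{T})K_{j}
\Big)=S(H_{\mathbf{a}})\,L\Big(\frac{1}{2}\sum_{j}(b_{j}b_{j}^{\ast
T}Z+Zb_{j}^{\ast }b_{j}^{T})\Big)=S(H_{\mathbf{a}})L(Z).
\end{equation*}
We call this train the \emph{cluster}. Its property is:

\medskip \noindent \textbf{(II)} \emph{There are matrices
$\mathcal{C}_{\varepsilon }(\mathbf{a},Z)$, jointly continuous in
$\varepsilon \geq 0$, $\mathbf{a}$ and $Z$, such that
$\mathcal{C}_{0}=S(H_{\mathbf{a}})L(Z)$, and such that for $\varepsilon >0$
each is the matrix of a train of at most $2n$ lenses and length
$n\varepsilon $.}\medskip

Together, the relay and the cluster approximate the squeezers
$S(-YH_{\mathbf{a}})$. We now show that every invertible $X$ has the form
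$YH_{\mathbf{a}}$, and that this form survives perturbations of $X$. The
second point is what will make the final decomposition exact.

Write the polar decomposition $X=\Gamma O$, with $\Gamma >0$ and $O$
orthogonal. Let $\mathcal{V}$ be the range of $O-I$, which is the orthogonal
complement of the fixed space of $O$, and let $r=\dim \mathcal{V}$. We use
the usual Cartan--Dieudonn\'{e} argument. If $Ox\neq x$, composing $O$ with
the reflection along $Ox-x\in \mathcal{V}$ enlarges the fixed space.
Iterating, $O$ is a product of at most $r$ reflections with axes in
$\mathcal{V}$. These axes must span $\mathcal{V}$, so
\begin{equation*}
O=H_{r}\cdots H_{1},\qquad \lambda _{1}=\cdots =\lambda _{r}=-1,
\end{equation*}
where $a_{1},\ldots ,a_{r}$ is a basis of $\mathcal{V}$.

Work in an orthonormal eigenbasis $v_{1},\ldots ,v_{n}$ of $\Gamma $, with
eigenvalues $\gamma _{i}>0$. Number it so that $v_{r+1},\ldots ,v_{n}$ span a
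complement of $\mathcal{V}$. Choose
$\lambda >\max_{i,k}\gamma _{i}/\gamma _{k}$, and for $i>r$ take
$a_{i}=v_{i}$ and $\lambda _{i}=\lambda $. Then
\begin{equation*}
\Delta =H_{n}\cdots H_{r+1}=\mathrm{diag}(\delta _{i}),\qquad \delta _{i}=1\
(i\leq r),\quad \delta _{i}=\lambda \ (i>r).
\end{equation*}
The matrix $Y=\Gamma \Delta ^{-1}$ is positive definite, the $a_{j}$ are
independent, and $X=Y\Delta O=YH_{\mathbf{a}}$.

We claim that the differential of $(Y,\mathbf{a})\mapsto YH_{\mathbf{a}}$ is
onto at this point. Suppose that a real matrix $\Xi $ satisfies
$\mathrm{tr}(\Xi ^{T}\dot{X}O^{-1})=0$ for every first-order variation
$\dot{X}$. We must show that $\Xi =0$.

First vary $Y$. Then $\dot{X}O^{-1}=\dot{Y}\Delta $ with $\dot{Y}$ any
symmetric matrix. Hence $\Theta =\Xi \Delta $ is antisymmetric, and
$\Xi _{ik}=\Theta _{ik}/\delta _{k}$.

Second, for $r<i<k$, move $a_{i}$ in the direction $v_{k}$. The factor
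$H_{k}$ stands to the left of $H_{i}$, so
$\dot{\Delta}=(\lambda -1)(v_{i}v_{k}^{T}+\lambda v_{k}v_{i}^{T})$. Therefore
\begin{equation*}
0=\mathrm{tr}(\Xi ^{T}Y\dot{\Delta})=\frac{\lambda -1}{\lambda ^{2}}\,(\gamma
_{i}-\lambda \gamma _{k})\,\Theta _{ik}.
\end{equation*}
By the choice of $\lambda $, we get $\Theta _{ik}=0$ whenever $i,k>r$.

Third, for $j\leq r$, move $a_{j}$ in a direction $b\perp a_{j}$. Then
$\dot{H}_{j}H_{j}=2(ba_{j}^{T}-a_{j}b^{T})$. Conjugating by the orthogonal
matrix $H_{r}\cdots H_{j+1}$ gives
\begin{equation*}
\dot{X}O^{-1}=2\Gamma (b^{\prime }c_{j}^{T}-c_{j}b^{\prime T}),\qquad
c_{j}=H_{r}\cdots H_{j+1}a_{j},
\end{equation*}
where $b^{\prime }$ is any vector orthogonal to $c_{j}$. So the antisymmetric
matrix $\Psi =\Gamma \Xi -\Xi ^{T}\Gamma $ satisfies
$b^{\prime T}\Psi c_{j}=0$. Since also $c_{j}^{T}\Psi c_{j}=0$, we have
$\Psi c_{j}=0$. The vectors
$c_{j}\in a_{j}+\mathrm{span}(a_{j+1},\ldots ,a_{r})$ form a basis of
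$\mathcal{V}$, so $\Psi $ annihilates $\mathcal{V}$. On the other hand,
\begin{equation}
\Psi _{ik}=\left( \frac{\gamma _{i}}{\delta _{k}}+\frac{\gamma _{k}}{\delta
_{i}}\right) \Theta _{ik},  \label{psi}
\end{equation}
which vanishes for $i,k>r$. The antisymmetric form $\Psi $ thus has
$\mathcal{V}$ in its kernel and vanishes on a complement of $\mathcal{V}$, so
$\Psi =0$. The coefficients in Eq.~(\ref{psi}) are positive, whence
$\Theta =0$ and $\Xi =0$.

A map with surjective differential has a smooth local right inverse.
Positivity of $Y$ and independence of the $a_{j}$ are open conditions. Taking
$X=-G_{0}$, we obtain:

\medskip \noindent \textbf{(III)} \emph{For every invertible $G_{0}$ there
are numbers $\lambda _{j}\neq 0,1$ and a closed ball
$\mathcal{B}=\{G:\Vert G-G_{0}\Vert \leq \rho \}$, $\rho >0$, on which
\begin{equation}
G=-Y(G)\,H_{\mathbf{a}(G)},  \label{section}
\end{equation}
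with $Y(G)>0$ and independent axes $\mathbf{a}(G)$ depending continuously on
$G$.}\medskip

We can now decompose $F_{n}$. Write $M$ as in Eq.~(\ref{shift}) and apply
(III) to $G_{0}$. For $G\in \mathcal{B}$ and small $R$, let $G_{1}$ and
$Z_{1}$ be the matrices in Eq.~(\ref{relay}) for $\mathcal{R}(R,Y(G))$, and
put
\begin{equation*}
H=H_{\mathbf{a}(G)},\qquad g(R,G)=G_{1}H.
\end{equation*}
By (I) and Eq.~(\ref{section}), $g$ is continuous and $g(0,G)=G$. Since
$\mathcal{B}$ is compact, there is an $\eta >0$ such that (\ref{domain})
holds and
\begin{equation}
\Vert g(R,G)-G\Vert \leq \rho /2\qquad \text{for }\Vert R\Vert \leq \eta
,\ G\in \mathcal{B}.  \label{close}
\end{equation}
Fix any $\ell >0$ with $\ell \geq 2\Vert R_{0}\Vert /\eta $. We shall find a
train of length $1$ with coordinates
\begin{equation*}
x_{0}=(R_{0}/\ell ,\,G_{0},\,\ell Z_{0}).
\end{equation*}

Let $\mathcal{K}$ be the compact convex set of triples $x=(R,G,Z)$, with $R$
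and $Z$ symmetric, such that
\begin{equation*}
\Vert R-R_{0}/\ell \Vert \leq \eta /2,\qquad \Vert G-G_{0}\Vert \leq \rho
,\qquad \Vert Z-\ell Z_{0}\Vert \leq 1.
\end{equation*}
On $\mathcal{K}$ we have $\Vert R\Vert \leq \eta $. For
$0\leq \varepsilon \leq 1/(2n)$, let $\mathcal{R}_{\varepsilon }$ be the
matrix of the relay shrunk to length $1-n\varepsilon $ by Eq.~(\ref{scale}),
and define
\begin{equation}
\Phi _{\varepsilon }(x)=\mathcal{R}_{\varepsilon }\big(R,Y(G)\big)\;
\mathcal{C}_{\varepsilon }\big(\mathbf{a}(G),\,Z-H^{T}Z_{1}H\big).
\label{Phi}
\end{equation}
For $\varepsilon >0$ this is the matrix of a train of length $1$ with at most
$3n$ lenses. By (I)--(III) it is jointly continuous in $(\varepsilon ,x)$,
and Eq.~(\ref{comm}) gives
\begin{equation*}
\Phi _{0}(x)=U(R)S(G_{1})L(Z_{1})\,S(H)L(Z-H^{T}Z_{1}H)=U(R)\,S\big(g(R,G)
\big)\,L(Z).
\end{equation*}

The compact set $\Phi _{0}(\mathcal{K})$ lies in the open set
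$\det M_{22}\neq 0$. By uniform continuity we can fix an $\varepsilon >0$ so
small that, for all $x\in \mathcal{K}$, the coordinates $\phi (x)$ of
$\Phi _{\varepsilon }(x)$ exist and differ from $(R,g(R,G),Z)$ by at most
$\eta /2$, $\rho /2$ and $1$ in the three components. Together with
Eq.~(\ref{close}), this shows that the continuous map
\begin{equation*}
x\longmapsto x_{0}+x-\phi (x)
\end{equation*}
sends $\mathcal{K}$ into itself. By Brouwer's theorem it has a fixed point,
and there $\phi (x)=x_{0}$ exactly.

Stretch this train by the factor $\ell $. By Eq.~(\ref{scale}) its matrix
becomes $U(R_{0})S(G_{0})L(Z_{0})$. With the initial propagation $U(\sigma )$
of Eq.~(\ref{shift}), it realizes $M$ with at most $3n$ lenses in the total
length $\Lambda =\sigma +\ell $. Every sufficiently large $\ell $ was allowed,
so Eq.~(\ref{main}) is proved.

\section{Minimality of the decomposition}

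The lower bound is a rank count, in the spirit of Scott's inequality for
products of matrices \cite{Scott}. Suppose that a train of length $\Lambda $
with $k$ lenses has matrix $U(R)$, where $\Lambda $ is not an eigenvalue of
$R$. Discarding trivial lenses, we may assume that all $\kappa _{j}\neq 0$.
By Eq.~(\ref{ray}), the conditions that the exit slope be $p$ and the exit
position be $q+Rp$ read
\begin{equation}
\sum_{j}f_{j}(q,p)\,u_{j}=0,\qquad \sum_{j}t_{j}f_{j}(q,p)\,u_{j}=(R-\Lambda
I)p.  \label{moments}
\end{equation}
Consider the linear map
\begin{equation*}
\mathcal{T}:\mathbb{R}^{k}\rightarrow \mathbb{R}^{n}\oplus \mathbb{R}
^{n},\qquad \mathcal{T}f=\Big(\sum_{j}f_{j}u_{j},\ \sum_{j}t_{j}f_{j}u_{j}
\Big).
\end{equation*}
Since $R-\Lambda I$ is invertible, Eq.~(\ref{moments}) shows that the range
of $\mathcal{T}$ contains $0\oplus \mathbb{R}^{n}$. In particular the $u_{j}$
span $\mathbb{R}^{n}$, so the first component of $\mathcal{T}$ is also onto.
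Hence $\mathcal{T}$ is onto, and $\dim \ker \mathcal{T}=k-2n$.

Now take the rays that enter parallel to the axis. By Eq.~(\ref{moments}),
$f(q,0)$ lies in $\ker \mathcal{T}$. If $f(q,0)=0$, the ray is the constant
$q$, so $u_{j}\cdot q=0$ for all $j$ and therefore $q=0$. Thus
$q\mapsto f(q,0)$ embeds $\mathbb{R}^{n}$ in $\ker \mathcal{T}$, and
\begin{equation}
k-2n\geq n.  \label{lower}
\end{equation}
If $R$ is negative definite, no length $\Lambda \geq 0$ is an eigenvalue, so
Eq.~(\ref{lower}) holds for every train. The choice $R=-dI$ is the operator
$e^{+idP^{2}/2}$, and the Theorem is proved.

The bound applies directly to the factorization of \cite{Gao}. When $C/A>0$
and $B/D<0$, the propagation factor in Eq.~(\ref{gao}) has negative definite
$R$, so building that factor alone takes six cylindrical lenses. Yet six
lenses suffice for the whole of $F_{2}$, and for any other two-mode operator.

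For $F_{2}$ itself no fixed-point argument is needed. Its modes decouple, so
the classical three-lens construction \cite{SMS} can be applied to each of
them. For $\beta \neq 0$ and $d>0$, a one-mode matrix of determinant $1$
satisfies
\begin{gather}
\begin{pmatrix}
\alpha & \beta \\
\gamma & \delta
\end{pmatrix}
=L(\kappa _{3})U(d)L(\kappa _{2})U(d)L(\kappa _{1}),  \notag \\
\kappa _{1}=\frac{1}{d}-\frac{1+\alpha }{\beta },\qquad \kappa _{2}=
\frac{2d-\beta }{d^{2}},\qquad \kappa _{3}=\frac{1}{d}-\frac{1+\delta }{\beta }.
\label{three}
\end{gather}
Choose $s\geq 0$ with $C+sA\neq 0$ and $B-sD\neq 0$, which excludes at most
two values. By Eq.~(\ref{Mpm}), the matrices $U(-s)M_{\pm }$ have
\begin{equation*}
(\alpha ,\beta ,\delta )_{+}=(D+sB,\,-C-sA,\,A),\qquad (\alpha ,\beta
,\delta )_{-}=(A-sC,\,B-sD,\,D).
\end{equation*}
Let $\kappa _{j}^{\pm }$ be the corresponding values in Eq.~(\ref{three}),
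and put
$\hat{L}_{j}=e^{-i\kappa _{j}^{+}Q_{+}^{2}/2}e^{-i\kappa _{j}^{-}Q_{-}^{2}/2}$.
Then, for all $A,B,C,D$ with $AD-BC=1$, including the case $AD=0$,
\begin{equation*}
F_{2}=e^{i\theta }\,e^{-isP^{2}/2}\,\hat{L}_{3}\,e^{-idP^{2}/2}\,\hat{L}
_{2}\,e^{-idP^{2}/2}\,\hat{L}_{1}.
\end{equation*}
The content of Sec.~3 is that coupling the modes in an arbitrary way costs no
lens beyond these three per mode.

In summary, the least number of thin cylindrical lenses that suffices, with
forward free-space propagation, for every generalized $n$-mode squeezing
operator is exactly $3n$. A cluster of $2n$ lenses supplies the orthogonal
part of the squeezer and the whole thin-lens factor. A relay of $n$ lenses
supplies the positive part of the squeezer and the anisotropic propagation.
For two transverse dimensions the optimal number is six. The result holds
within the ideal thin-lens paraxial model, and it places no bound on the lens
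powers.

\end{document}
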